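\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\LARGE\textsf{A note on Marton's conjecture for quantum states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.3in}

\begin{abstract}
We prove an entropic polynomial Freiman--Ruzsa theorem for arbitrary, pure or mixed, states of $n$ qudits of prime dimension $p$. If the quantum convolution of a state with itself raises its von Neumann entropy by $K$, then the state lies within relative entropy $O_p(K)$ of a mixture of translates of one stabilizer code, and the weights of the mixture have entropy $O_p(K)$. The constants depend neither on $n$ nor on the state, and the converse implication holds as well. This solves the quantum inverse sumset problem of Bu, Gu and Jaffe. The proof places states and classical distributions in a single graded semigroup, in which the $p$-th power of every state is classical. We end with the case of pure states. For qubits we show that the von Neumann stabilizer entropy and the least entropy of a measurement in a stabilizer basis agree up to universal constant factors.
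\end{abstract}

\bigskip

\section{Introduction}

If $Y$ and $Y'$ are independent copies of a random vector in $\F_p^m$, then $H(Y+Y')\geq H(Y)$, with equality exactly when $Y$ is uniform on a coset of a subspace. Inverse sumset theory asks what survives of this description when the entropy increment is only known to be at most $K$. Tao (2010) gave a qualitative answer. Marton's conjecture, also called the polynomial Freiman--Ruzsa conjecture, predicts in its entropic form that $Y$ is within distance $O_p(K)$ of a subspace, whatever the dimension. It was proved by Gowers, et al. (2025) for $p=2$ and by Gowers, et al. (2024) for all $p$.

Bu, et al. (2023a, 2023b) introduced a convolution $\boxtimes$ for states of $n$ qudits. It obeys a central limit theorem in which the normalized projections onto stabilizer codes take the place of Gaussian laws. Bu, et al. (2025) then began a sumset theory for this convolution. On the direct side they conjectured a triangle inequality and a strong subadditivity property, which have recently been proved by Goodarzi (2026). On the inverse side they asked how close to a stabilizer state $\rho$ must be when $S(\rho\boxtimes\rho)-S(\rho)$ is small, and obtained a bound for pure states with a constant that depends on the state. Dimension free results for pure qubit states come from the work on stabilizer testing of Arunachalam, et al. (2024), Bao, et al. (2024) and Mehraban and Tahmasbi (2024). They produce one stabilizer state having a large overlap with the given state, and leave the rest of that state undescribed. To our knowledge the quantum form of the entropic conjecture has remained open, even for pure states.

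In this note we prove it for all states. Theorem \ref{main} shows that the entropy increment is equivalent, up to factors depending only on $p$, to an entropic distance from the stabilizer codes. The main step is to separate the multiplication of characteristic functions from the rescaling that makes the result a state. Unscaled products carry a charge in $\F_p$, and those of charge zero are classical probability distributions. A telescoping argument then transfers small doubling from a state to its $p$-th power, to which the theorem of Gowers, et al. applies. The use of a Freiman--Ruzsa theorem on phase space, followed by a symplectic correction of the resulting subspace, is an idea from the papers on stabilizer testing quoted above.

For pure qubit states we obtain
\[
\tfrac12 M_1(\psi)\leq \mathcal{A}(\psi)\leq 23\,M_1(\psi).
\]
Here $M_1$ is the von Neumann stabilizer entropy, which is explicit and additive but is not a monotone, while $\mathcal{A}$ is a strong monotone defined by a minimum over all stabilizer bases.

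Section 2 fixes the notation and states the results that we quote. Section 3 contains four preparatory propositions and the main theorem, and ends with the case of pure states.

\section{Framework}

For the stabilizer formalism and the basic properties of entropy we refer to Nielsen and Chuang (2000). Logarithms are natural. We write $H$ for the Shannon entropy, $S(\rho)=-\Tr\rho\log\rho$ for the von Neumann entropy and $D(\rho\Vert\sigma)$ for the relative entropy. The fidelity is $F(\rho,\sigma)=(\Tr\sqrt{\sigma^{1/2}\rho\,\sigma^{1/2}})^2$. We use three standard facts. The first is strong subadditivity (Lieb and Ruskai (1973)): the marginals of a tripartite state satisfy
\begin{equation}\label{ssa}
S(\Omega_{123})+S(\Omega_1)\leq S(\Omega_{12})+S(\Omega_{13}).
\end{equation}
The second is that an average of $N$ unitary conjugates of $\rho$ has entropy at most $S(\rho)+\log N$. The third is that $S(\rho)\leq S(\sum_yP_y\rho P_y)$ whenever the $P_y$ are orthogonal projections summing to the identity.

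Let $p$ be a prime, $\omega=e^{2\pi i/p}$ and $V=\F_p^n\times\F_p^n$. For $x=(a,b)\in V$ the \emph{Weyl operator} $W(x)$ acts on $(\mathbb{C}^p)^{\otimes n}$ by $W(x)|j\rangle=\omega^{b\cdot j}|j+a\rangle$. For $x'=(a',b')$ put $\beta(x,x')=b\cdot a'$ and $[x,x']=\beta(x,x')-\beta(x',x)$. Then
\begin{equation}\label{weyl}
W(x)W(x')=\omega^{\beta(x,x')}W(x+x')=\omega^{[x,x']}W(x')W(x),
\end{equation}
and the operators $p^{-n/2}W(x)$ form an orthonormal basis for the Hilbert--Schmidt inner product. A state is therefore determined by its \emph{characteristic function}
\[
f_\rho(x):=\Tr\rho\,W(x),\qquad x\in V.
\]
The form $[\cdot,\cdot]$ is alternating and nondegenerate, and $U^\perp$ denotes the orthogonal of a subspace $U$ with respect to it. By (\ref{weyl}),
\begin{equation}\label{twirl}
T_U\rho:=\frac{1}{|U|}\sum_{u\in U}W(u)\rho\,W(u)^*
\quad\mbox{satisfies}\quad
f_{T_U\rho}=f_\rho\,\one_{U^\perp}.
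\end{equation}

A subspace $L$ is \emph{isotropic} if $L\subset L^\perp$. In this case the $W(x)$, $x\in L$, span a commutative $*$-algebra with $|L|$ minimal projections $P_y$, each of rank $r=p^n/|L|$. Their ranges are a stabilizer code and its translates by Weyl operators. We call $\sigma_y=P_y/r$ a \emph{code state}; these are the minimal stabilizer-projection states of Bu, et al. (2025). When $\dim L=n$ we have $r=1$, and the $P_y$ define a \emph{stabilizer basis}. By (\ref{twirl}), $T_{L^\perp}$ is the orthogonal projection onto the algebra above, so that
\[
\rho_L:=T_{L^\perp}\rho=\sum_yq_y\sigma_y,\qquad q_y:=\Tr\rho P_y.
\]
We attach to $\rho$ and $L$ the two nonnegative numbers
\begin{equation}\label{HD}
H_L(\rho):=H(q),\qquad D_L(\rho):=D(\rho\Vert\rho_L)=S(\rho_L)-S(\rho),
\end{equation}
and note that $S(\rho_L)=H(q)+\log r$. The first number measures how many translates of the code are occupied. The second measures how far $\rho$ is from the corresponding mixture of code states. Set
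\[
\Delta(\rho):=\min_{L\ \mathrm{isotropic}}\ \max\{H_L(\rho),D_L(\rho)\}.
\]
Thus $\Delta(\rho)=0$ if and only if $\rho$ is a code state.

We next recall the quantum convolutions. If $p$ is odd and $s,t\in\F_p\setminus\{0\}$ satisfy $s^2+t^2=1$, then $\rho\boxtimes\rho'$ is the state with
\begin{equation}\label{conv}
f_{\rho\boxtimes\rho'}(x)=f_\rho(sx)f_{\rho'}(tx).
\end{equation}
For $p=2$ one uses three inputs, and $\boxtimes_3\rho$ is the state with
\begin{equation}\label{conv3}
f_{\boxtimes_3\rho}(x)=f_\rho(x)^3.
\end{equation}
Both are obtained by applying a Clifford unitary to the inputs and keeping one output; see Bu, et al. (2025), where the Weyl operators carry different phases.

Finally we state the classical inverse theorem (Gowers, et al. (2024), Theorem 1.3, and Gowers, et al. (2025) for $p=2$). There are constants $\kappa_p=O(p^3)$, with $\kappa_2=11/2$, having the following property. For all $n$ and all independent, identically distributed $V$-valued random variables $Y,Y'$ there is a subspace $U$ such that
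\begin{equation}\label{pfr}
H(Y+Z_U)-\tfrac12H(Y)-\tfrac12\log|U|\leq\kappa_p\big(H(Y+Y')-H(Y)\big),
\end{equation}
where $Z_U$ is uniform on $U$ and independent of $Y$.

\section{Main result}

We begin by placing states and random variables in one semigroup. Convolutions that mix operators and functions on phase space go back to Werner (1984).

Let $k\in\F_p$. A \emph{characteristic function of charge $k$} is a function $f:V\to\mathbb{C}$ with $f(0)=1$ for which the matrix
\[
G_f(x,z):=\omega^{-k\beta(x,z-x)}f(z-x),\qquad x,z\in V,
\]
is positive semidefinite. The charge is regarded as part of the data. The matrix $G_f$ has unit diagonal, so we may define
\[
h(f):=S\big(G_f/|V|\big).
\]
If $f$ and $g$ have charges $k$ and $k'$, then $fg$ is a characteristic function of charge $k+k'$, because $G_{fg}$ is the entrywise product of $G_f$ and $G_g$. For $s\neq0$ the dilation $f^{(s)}(x):=f(sx)$ has charge $s^2k$, with matrix $G_f(sx,sz)$. The conjugate $\bar f$ has charge $-k$, with matrix $\overline{G_f}$. Hence
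\begin{equation}\label{dilation}
h(f^{(s)})=h(\bar f)=h(f).
\end{equation}

\begin{proposition}\label{dictionary}
$i)$ For $k\neq0$, the characteristic functions of charge $k$ are exactly the functions $f(a,b)=f_\tau(a,kb)$ with $\tau$ a state, and
\[
h(f)=S(\tau)+n\log p.
\]
$ii)$ The characteristic functions of charge zero are exactly the functions $f_Y(x):=E[\omega^{[x,Y]}]$ with $Y$ a $V$-valued random variable, and $h(f_Y)=H(Y)$.
\end{proposition}

\begin{proof}
$i)$ The operators $W_k(a,b):=W(a,kb)$ satisfy (\ref{weyl}) with $\omega^k$ in place of $\omega$, and they form an orthogonal basis. Any $f$ with $f(0)=1$ can thus be written as $f(x)=\Tr\tau W_k(x)$ for a unique operator $\tau$ of trace one. We then have
\[
G_f(x,z)=\Tr\big(W_k(x)^*\,W_k(z)\,\tau\big).
\]
This says that $p^{-n}G_f$ is the matrix of the map $A\mapsto A\tau$ in the orthonormal basis $p^{-n/2}W_k(x)$. It is positive semidefinite if and only if $\tau$ is. In that case each eigenvalue $\lambda$ of $\tau$ contributes $p^n$ eigenvalues $p^{-n}\lambda$ to $G_f/|V|$, which gives the formula for $h(f)$.

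$ii)$ Expand $f(x)=\sum_y\pi(y)\omega^{[x,y]}$, so that $\sum_y\pi(y)=1$. For each $y$ the vector $z\mapsto\omega^{-[z,y]}$ is an eigenvector of $G_f/|V|$ with eigenvalue $\pi(y)$, and these vectors form an orthogonal basis. Both claims follow.
\end{proof}

From now on $f_\rho$ carries charge one and $f_Y$ carries charge zero. For a subspace $U$ we write $e_U:=f_{Z_U}=\one_{U^\perp}$. Proposition \ref{dictionary} and (\ref{twirl}) give
\begin{equation}\label{hU}
h(e_U)=\log|U|,\qquad h(f_\rho e_U)=S(T_U\rho)+n\log p.
\end{equation}
For characteristic functions of arbitrary charges put
\[
d[f;g]:=h(fg)-\tfrac12h(f)-\tfrac12h(g),
\]
and define the \emph{doubling} of a state by
\[
\delta(\rho):=d[f_\rho;f_\rho]=h(f_\rho^2)-h(f_\rho).
\]
By (\ref{conv}) and (\ref{dilation}),
\begin{equation}\label{K}
S(\rho\boxtimes\rho')-\tfrac12S(\rho)-\tfrac12S(\rho')=d\big[f_\rho^{(s)};f_{\rho'}^{(t)}\big].
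\end{equation}
In particular $\delta(\rho)=S(\rho\boxtimes\rho)-S(\rho)$ when $s=t$.

For random variables, the first inequality in the next proposition is that of Kaimanovich and Vershik (1983). For convolutions of states it is due to Goodarzi (2026). We need it for all combinations of charges, so we include a proof. It rests on the familiar relation between the entropy of an ensemble and its Gram matrix (see Jozsa and Schlienz (2000)).

\begin{proposition}\label{calculus}
For characteristic functions $f,g,u$ of any charges,
\begin{align}
h(fgu)-h(fg)&\leq h(fu)-h(f),\label{submodular}\\
h(f)&\leq h(fg),\label{monotone}\\
d[f;g]&\leq d[f;u]+d[u;g].\label{triangle}
\end{align}
\end{proposition}

\begin{proof}
Write $G_f$, $G_g$ and $G_u$ as the Gram matrices of families of unit vectors $(\xi_x)$, $(\eta_x)$ and $(\zeta_x)$, and consider the state
\[
\Omega_{123}=\frac1{|V|}\sum_{x\in V}|\xi_x\rangle\langle\xi_x|\otimes|\eta_x\rangle\langle\eta_x|\otimes|\zeta_x\rangle\langle\zeta_x|.
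\]
For any family $(v_x)$, the operator $\sum_x|v_x\rangle\langle v_x|$ and the Gram matrix of $(v_x)$ have the same nonzero eigenvalues. Therefore $\Omega_1$, $\Omega_{12}$, $\Omega_{13}$ and $\Omega_{123}$ have entropies $h(f)$, $h(fg)$, $h(fu)$ and $h(fgu)$, and (\ref{submodular}) is (\ref{ssa}).

If $u=e_V=\one_{\{0\}}$, then $G_{fu}$ and $G_{fgu}$ are both the identity matrix, and (\ref{submodular}) reduces to (\ref{monotone}). Finally, these two inequalities give
\[
h(fg)\leq h(fgu)\leq h(uf)+h(ug)-h(u),
\]
which is (\ref{triangle}).
\end{proof}

We first treat the easy implication: a state close to a stabilizer code has small doubling.

\begin{proposition}\label{easy}
For every state $\rho$, every isotropic $L$ and every $s\neq0$,
\begin{equation}\label{identity}
d[f_\rho^{(s)};e_{L^\perp}]=d[\bar f_\rho;e_{L^\perp}]=\tfrac12\big(H_L(\rho)+D_L(\rho)\big).
\end{equation}
Consequently $\delta(\rho)$, $d[f_\rho;\bar f_\rho]$ and $S(\rho\boxtimes\rho)-S(\rho)$ are all at most $2\Delta(\rho)$.
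\end{proposition}

\begin{proof}
We have $|L^\perp|=p^{2n}/|L|=p^nr$. Hence (\ref{HD}) and (\ref{hU}) give
\begin{equation}\label{twohalves}
H_L(\rho)=h(f_\rho e_{L^\perp})-\log|L^\perp|,\qquad
D_L(\rho)=h(f_\rho e_{L^\perp})-h(f_\rho).
\end{equation}
Their sum is $2d[f_\rho;e_{L^\perp}]$. The function $e_{L^\perp}$ is invariant under dilation and conjugation, so (\ref{identity}) follows from (\ref{dilation}). For the last claim apply (\ref{triangle}) with $u=e_{L^\perp}$ and $L$ optimal, and recall (\ref{K}).
\end{proof}

The subspace supplied by (\ref{pfr}) need not be of the form $L^\perp$ with $L$ isotropic. The next proposition shows that this can be corrected at a small cost.

\begin{proposition}\label{rounding}
For every state $\rho$ and every subspace $U$ of $V$,
\[
\Delta(\rho)\leq2\,d[f_\rho;e_U].
\]
\end{proposition}

\begin{proof}
Put $\alpha=h(f_\rho e_U)-h(f_\rho)$ and $\gamma=h(f_\rho e_U)-\log|U|$. Both are nonnegative by (\ref{monotone}), and $\alpha+\gamma=2d[f_\rho;e_U]$.

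The subspace $R=U\cap U^\perp$ is the radical of the form on $U$, and also on $U^\perp$. Any complement of $R$ in either space is symplectic. We may therefore write
\[
\dim U=\dim R+2m,\qquad\dim U^\perp=\dim R+2l,
\]
and adding these gives $n=\dim R+m+l$. Let $L$ be the sum of $R$ and an $l$-dimensional isotropic subspace of a complement of $R$ in $U^\perp$. Then $L$ is isotropic, $U\subset L^\perp$, and
\[
\dim L^\perp=2n-\dim R-l=\dim U+l.
\]

We claim that $l\log p\leq\gamma$. Choose a symplectic basis $u_1,\dots,u_m,v_1,\dots,v_m$ of a complement of $R$ in $U$. The state $T_U\rho$ commutes with all the $W(u_i)$ and $W(v_j)$, so each of its eigenspaces is invariant under these operators. Such an eigenspace contains a joint eigenvector $\varphi$ of the commuting unitaries $W(u_i)$. By (\ref{weyl}), the $p^m$ vectors $W(v)\varphi$, with $v$ in the span of the $v_j$, are joint eigenvectors with distinct lists of eigenvalues. They are therefore orthogonal. Thus every eigenvalue of $T_U\rho$ has multiplicity at least $p^m$, and $S(T_U\rho)\geq m\log p$. By (\ref{hU}),
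\[
\gamma\geq(m+n-\dim U)\log p=l\log p,
\]
as claimed.

Since $U$ has index $p^l$ in $L^\perp$, the state $T_{L^\perp}\rho$ is an average of $p^l$ unitary conjugates of $T_U\rho$. Hence $h(f_\rho e_{L^\perp})\leq h(f_\rho e_U)+l\log p$. Inserting this in (\ref{twohalves}) we get
\[
H_L(\rho)\leq\gamma,\qquad D_L(\rho)\leq\alpha+l\log p\leq\alpha+\gamma.\qedhere
\]
\end{proof}

We can now state the inverse theorem. Set
\[
C_p:=2p\kappa_p+p-1,
\]
so that $C_p=O(p^4)$ and $C_2=23$.

\begin{theorem}\label{main}
Let $p$ be a prime, let $n\geq1$, and let $\rho$ be any state on $(\mathbb{C}^p)^{\otimes n}$. Then
\begin{equation}\label{equivalence}
\tfrac12\,\delta(\rho)\leq\Delta(\rho)\leq C_p\,\delta(\rho).
\end{equation}
Moreover the following statements hold.

\smallskip
\noindent $i)$ Let $p$ be odd, let $\boxtimes$ be any of the convolutions (\ref{conv}), let $\rho'$ be a second state, and put
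\[
K=S(\rho\boxtimes\rho')-\tfrac12S(\rho)-\tfrac12S(\rho').
\]
Then there is one isotropic subspace $L$ such that
\[
H_L(\rho),\,D_L(\rho)\leq2C_pK\quad\mbox{and}\quad H_L(\rho')+D_L(\rho')\leq(4C_p+2)K.
\]
If $\rho'=\rho$, then $K/2\leq\Delta(\rho)\leq2C_pK$.

\smallskip
\noindent $ii)$ If $p=2$ and $K=S(\boxtimes_3\rho)-S(\rho)$, then $K/4\leq\Delta(\rho)\leq23K$.

\smallskip
\noindent $iii)$ There is a code state $\sigma$ with $F(\rho,\sigma)\geq e^{-2\Delta(\rho)}$.
\end{theorem}

\begin{remark}
The conclusion can be put in the same form as (\ref{pfr}). The matrix $G_{f_{\sigma_y}}$ is the Gram matrix of the operators $W(x)\sigma_y^{1/2}$. These agree up to a phase along each coset of $L$, and are orthogonal for different cosets. So $G_{f_{\sigma_y}}$ is conjugate to $G_{e_{L^\perp}}$ by a diagonal unitary, and the same holds after a dilation. Such a conjugation does not change the spectrum of an entrywise product. By (\ref{K}) and (\ref{identity}), part $i)$ therefore provides a code state $\sigma$ with
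\[
S(\rho\boxtimes\sigma)-\tfrac12S(\rho)-\tfrac12S(\sigma)\leq2C_p\big(S(\rho\boxtimes\rho)-S(\rho)\big).
\]
\end{remark}

\begin{remark}
One cannot replace $\Delta(\rho)$ by the least relative entropy $D(\rho\Vert\sigma)$ to a single code state. Let $\chi$ be a pure state of one qudit which is not a stabilizer state. No nontrivial Weyl operator has $\chi^{\otimes n}$ as an eigenvector, so that least relative entropy equals $n\log p$. On the other hand $\delta(\chi^{\otimes n})\to0$ as $\chi$ tends to $|0\rangle$.
\end{remark}

\begin{remark}
We do not claim that $C_p$ is optimal, but some dependence on $p$ is necessary. Let $p$ be odd, $n=1$ and $N=\lfloor\sqrt p\rfloor$, and let $\rho$ be the uniform mixture of $|0\rangle,\dots,|N-1\rangle$. Then $\delta(\rho)=H(J+J')-H(J)<\log2$, where $J,J'$ are independent and uniform on $\{0,\dots,N-1\}$. For $L=\{0\}$ we have $D_L(\rho)=\log(p/N)$, while for a line $L$ we have $H_L(\rho)\in\{\log N,\log p\}$. Hence $\Delta(\rho)\geq\log N$.
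\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound in (\ref{equivalence}) is contained in Proposition \ref{easy}. For the upper bound write $f=f_\rho$, and let $g$ be any characteristic function of charge $-1$. By Proposition \ref{dictionary} we have $fg=f_Y$ for some random variable $Y$. Let $Y'$ be an independent copy of $Y$, and let $U$ be the subspace given by (\ref{pfr}). By (\ref{monotone}),
\[
h(fe_U)\leq h(fge_U)=H(Y+Z_U).
\]
Proposition \ref{rounding} and (\ref{pfr}) now yield
\begin{align}
\Delta(\rho)&\leq2H(Y+Z_U)-\log|U|-h(f)\nonumber\\
&\leq2\kappa_p\big(H(Y+Y')-H(Y)\big)+H(Y)-h(f)\nonumber\\
&=2\kappa_p\big(h(f^2g^2)-h(fg)\big)+h(fg)-h(f).\label{master}
\end{align}
Choose $g=f^{p-1}$. Inequality (\ref{submodular}) gives $h(f^{j+1})-h(f^j)\leq\delta(\rho)$ for every $j\geq1$. Therefore
\begin{align*}
h(f^p)-h(f)&=\sum_{j=1}^{p-1}\big(h(f^{j+1})-h(f^j)\big)\leq(p-1)\,\delta(\rho),\\
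h(f^{2p})-h(f^p)&=\sum_{j=p}^{2p-1}\big(h(f^{j+1})-h(f^j)\big)\leq p\,\delta(\rho).
\end{align*}
Substituting in (\ref{master}) proves (\ref{equivalence}).

\smallskip
$i)$ By (\ref{dilation}), (\ref{triangle}) and (\ref{K}),
\[
\delta(\rho)=d[f^{(s)};f^{(s)}]\leq2\,d\big[f^{(s)};f_{\rho'}^{(t)}\big]=2K.
\]
Thus (\ref{equivalence}) gives an isotropic $L$ with $H_L(\rho),D_L(\rho)\leq2C_pK$. For the same $L$, (\ref{identity}) and (\ref{triangle}) give
\[
H_L(\rho')+D_L(\rho')=2\,d\big[f_{\rho'}^{(t)};e_{L^\perp}\big]\leq2K+H_L(\rho)+D_L(\rho)\leq(4C_p+2)K.
\]
The lower bound for $\rho'=\rho$ is in Proposition \ref{easy}.

\smallskip
$ii)$ By (\ref{conv3}) we have $K=h(f^3)-h(f)$. Inequalities (\ref{monotone}) and (\ref{submodular}) show that $\delta(\rho)\leq K\leq2\delta(\rho)$, and (\ref{equivalence}) applies.

\smallskip
$iii)$ Let $L$ attain $\Delta(\rho)$. For $q_y>0$ put $\tau_y=P_y\rho P_y/q_y$. Jensen's inequality gives $\Tr\sqrt{\tau_y}\geq e^{S(\tau_y)/2}$, and so
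\[
F(\rho,\sigma_y)=\frac{q_y}{r}\big(\Tr\sqrt{\tau_y}\big)^2\geq\frac{q_y}{r}\,e^{S(\tau_y)}.
\]
We also have $S(\rho)\leq S(\sum_yP_y\rho P_y)=H(q)+\sum_yq_yS(\tau_y)$. Hence
\begin{align*}
-\sum_yq_y\log F(\rho,\sigma_y)&\leq H(q)+\log r-\sum_yq_yS(\tau_y)\\
&\leq2H(q)+\log r-S(\rho)\\
&=H_L(\rho)+D_L(\rho)\leq2\Delta(\rho).
\end{align*}
At least one $y$ therefore satisfies $F(\rho,\sigma_y)\geq e^{-2\Delta(\rho)}$.
\end{proof}

\subsection{The pure state case: an inverse theorem for the stabilizer entropy}

Let $\psi$ be a pure state; we use the same letter for the unit vector and its projection. The numbers $\pi_\psi(x)=p^{-n}|f_\psi(x)|^2$ form a probability distribution on $V$. The \emph{von Neumann stabilizer entropy} of Leone, et al. (2022) is
\[
M_1(\psi):=H(\pi_\psi)-n\log p.
\]
It is additive under tensor products and involves no optimization. The \emph{basis-minimized measurement entropy} of Niroula, et al. (2024) is
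\[
\mathcal{A}(\psi):=\min\{H_L(\psi):L\mbox{ isotropic},\ \dim L=n\},
\]
the least entropy of a measurement of $\psi$ in a stabilizer basis. For qubits, Tarabunga, et al. (2024) proved that $\mathcal{A}$ is a strong monotone: if measuring some qubits of $\psi$ in the computational basis produces $\psi_i$ with probability $\lambda_i$, then
\begin{equation}\label{strong}
\sum_i\lambda_i\,\mathcal{A}(\psi_i)\leq\mathcal{A}(\psi).
\end{equation}
They also compared $\mathcal{A}$ with several other measures of nonstabilizerness. In the next corollary the lower bound is elementary, and the new statement is the upper bound.

\begin{corollary}\label{pure}
For every $n$ and every pure state $\psi$ on $(\mathbb{C}^p)^{\otimes n}$,
\begin{equation}\label{M1}
\tfrac12M_1(\psi)\leq\mathcal{A}(\psi)=\Delta(\psi)\leq(4\kappa_p+1)M_1(\psi).
\end{equation}
For qubits the last constant is $23$, and the following statements hold.

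\smallskip
\noindent $i)$ For every $\varepsilon\in(0,1)$ there is a unit vector $\varphi$ with $|\langle\varphi|\psi\rangle|^2\geq1-\varepsilon$ which is a linear combination of at most $\exp(23M_1(\psi)/\varepsilon)$ vectors of one stabilizer basis.

\smallskip
\noindent $ii)$ In the setting of (\ref{strong}), $\sum_i\lambda_iM_1(\psi_i)\leq46\,M_1(\psi)$.

\smallskip
\noindent $iii)$ For any pure states $\psi_1,\dots,\psi_N$ one has $\mathcal{A}(\psi_1\otimes\dots\otimes\psi_N)\geq\frac1{46}\sum_j\mathcal{A}(\psi_j)$.
\end{corollary}

\begin{proof}
Since $S(\psi)=0$, we have $D_L(\psi)=H_L(\psi)+\log r$. Taking $\dim L=n$ shows that $\Delta(\psi)\leq\mathcal{A}(\psi)$. Conversely, any isotropic $L$ is contained in an isotropic $L'$ of dimension $n$. The basis defined by $L'$ splits each $P_y$ into $r$ projections of rank one, so $H_{L'}(\psi)\leq H_L(\psi)+\log r=D_L(\psi)$. Thus $\mathcal{A}(\psi)=\Delta(\psi)$.

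Write $f=f_\psi$. By (\ref{weyl}), the state $W(x)^*\psi\,W(x)$ has characteristic function $y\mapsto\omega^{[x,y]}f(y)$. Parseval's identity and the purity of $\psi$ give
\[
\sum_y\pi_\psi(y)\,\omega^{[x,y]}=\Tr\big(\psi\,W(x)^*\psi\,W(x)\big)=|f(x)|^2.
\]
Hence $f\bar f=f_Y$, where $Y$ has law $\pi_\psi$, and
\[
M_1(\psi)=h(f\bar f)-h(f)=d[f;\bar f].
\]
The lower bound in (\ref{M1}) now follows from Proposition \ref{easy}. For the upper bound, two applications of (\ref{submodular}) give
\begin{align*}
h(f^2\bar f)-h(f\bar f)&\leq h(f\bar f)-h(\bar f)=M_1(\psi),\\
h(f^2\bar f^{\,2})-h(f^2\bar f)&\leq h(f\bar f)-h(f)=M_1(\psi).
\end{align*}
Inequality (\ref{master}) with $g=\bar f$ then yields $\Delta(\psi)\leq(4\kappa_p+1)M_1(\psi)$.

For $i)$, let $q$ be the distribution of outcomes in an optimal basis, and let $B$ be the set of $y$ with $-\log q_y\leq\mathcal{A}(\psi)/\varepsilon$. Then $|B|\leq\exp(\mathcal{A}(\psi)/\varepsilon)$, and $q(B)\geq1-\varepsilon$ by Markov's inequality. Take for $\varphi$ the normalized projection of $\psi$ onto the span of the basis vectors indexed by $B$.

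Statement $ii)$ follows by applying (\ref{M1}) to both sides of (\ref{strong}). Statement $iii)$ follows from (\ref{M1}) and the additivity of $M_1$.
\end{proof}

We close by comparing Corollary \ref{pure} with the known results for qubits. The theorems of Arunachalam, et al. (2024), Bao, et al. (2024) and Mehraban and Tahmasbi (2024) start from a bound on a stabilizer R\'enyi entropy of order larger than one, and conclude that $\psi$ has a large overlap with some stabilizer state. Their hypothesis is weaker than ours, and a large overlap gives no control of $\mathcal{A}$. Indeed, let $\chi$ be a state of one qubit which is not a stabilizer state, and take
\[
\psi=\tfrac1{\sqrt2}\big(|0\rangle\otimes|0\rangle^{\otimes N}+|1\rangle\otimes\chi^{\otimes N}\big).
\]
This vector has fidelity $1/2$ with a stabilizer state, whereas (\ref{strong}) and (\ref{M1}) give $\mathcal{A}(\psi)\geq NM_1(\chi)/4$. Under a bound on $M_1$, part $i)$ describes the state to any prescribed accuracy.

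Finally, Leone and Bittel (2024) proved that the stabilizer R\'enyi entropies of integer order at least two are monotones, while Haug and Piroli (2023) showed that $M_1$ is not. Part $ii)$ shows that a computational basis measurement can increase $M_1$ on average by at most a universal factor, whatever the number of qubits measured.

\bigskip
\noindent\textbf{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Arunachalam, S., Bravyi, S. and Dutt, A. (2024). A note on polynomial-time tolerant testing stabilizer states. arXiv:2410.22220.

Bao, Z., van Dordrecht, P. and Helsen, J. (2024). Tolerant testing of stabilizer states with a polynomial gap via a generalized uncertainty relation. arXiv:2410.21811.

Bu, K., Gu, W. and Jaffe, A. (2023a). Quantum entropy and central limit theorem. \emph{Proc. Natl. Acad. Sci. USA}, 120, e2304589120.

Bu, K., Gu, W. and Jaffe, A. (2023b). Stabilizer testing and magic entropy via quantum Fourier analysis. arXiv:2306.09292.

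Bu, K., Gu, W. and Jaffe, A. (2025). Quantum Ruzsa divergence to quantify magic. \emph{IEEE Trans. Inform. Theory}, 71. arXiv:2401.14385.

Goodarzi, M.M. (2026). Submodularity of entropy under quantum convolution. arXiv:2609.40211.

Gowers, W.T., Green, B., Manners, F. and Tao, T. (2024). Marton's conjecture in abelian groups with bounded torsion. arXiv:2404.02244.

Gowers, W.T., Green, B., Manners, F. and Tao, T. (2025). On a conjecture of Marton. \emph{Ann. of Math.}, 201, 515-549.

Haug, T. and Piroli, L. (2023). Stabilizer entropies and nonstabilizerness monotones. \emph{Quantum}, 7, 1092.

Jozsa, R. and Schlienz, J. (2000). Distinguishability of states and von Neumann entropy. \emph{Phys. Rev. A}, 62, 012301.

Kaimanovich, V.A. and Vershik, A.M. (1983). Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11, 457-490.

Leone, L. and Bittel, L. (2024). Stabilizer entropies are monotones for magic-state resource theory. arXiv:2404.11652.

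Leone, L., Oliviero, S.F.E. and Hamma, A. (2022). Stabilizer R\'enyi entropy. \emph{Phys. Rev. Lett.}, 128, 050402.

Lieb, E.H. and Ruskai, M.B. (1973). Proof of the strong subadditivity of quantum-mechanical entropy. \emph{J. Math. Phys.}, 14, 1938-1941.

Mehraban, S. and Tahmasbi, M. (2024). Improved bounds for testing low stabilizer complexity states. arXiv:2410.24202.

Nielsen, M.A. and Chuang, I.L. (2000). \emph{Quantum Computation and Quantum Information}. Cambridge University Press, Cambridge.

Niroula, P., et al. (2024). Phase transition in magic with random quantum circuits. \emph{Nature Physics}, 20, 1786-1792.

Tao, T. (2010). Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.}, 19, 603-639.

Tarabunga, P.S., Frau, M., Haug, T., Tirrito, E. and Piroli, L. (2024). A nonstabilizerness monotone from stabilizerness asymmetry. arXiv:2411.05766.

Werner, R. (1984). Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25, 1404-1411.

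\endgroup

\end{document}
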